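# A short proof of the McDiarmid–Scott theorems on random graphs from block-stable classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDiarmid and Scott bounded the number of blocks at a vertex, and the number of blocks along a path, in a random graph from a weakly block-stable class. We derive both theorems, at full strength, from one counting identity with a four-line proof. No coding of trees is used. With one further lemma, the same identity removes the logarithmic factor from their path bound, with explicit constants independent of the class.

## 1. Introduction

A *block* of a graph is a maximal 2-connected subgraph, a bridge with its ends, or an isolated vertex. The *block forest* of $G$ is the incidence graph between the vertices and the blocks of $G$. Let $D(G)$ be the largest diameter of a component of this forest. A path in $G$ has edges in at most $D(G)/2$ blocks. Let $\tilde d(v)$ be the number of blocks containing $v$, and let $\tilde\Delta(G)=\max_v\tilde d(v)$.

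Write $G\sim H$ if the components of $G$ and $H$ have the same vertex sets, and corresponding components have the same number of blocks of each isomorphism type. A class $\mathcal A$ is *weakly block-stable* if it is closed under $\sim$. This includes every *block-stable* class, meaning one that contains a graph exactly when it contains all its blocks. The connected members of a weakly block-stable class form another such class.

Throughout, $\mathcal A$ is weakly block-stable and $n\ge2$. The set $\mathcal A_n$ of graphs in $\mathcal A$ on $[n]=\{1,\dots,n\}$ is assumed non-empty, and $R_n$ is uniform on $\mathcal A_n$. Let $k=k(n)$ be an upper bound on the number of blocks of the graphs in $\mathcal A_n$. **The choice $k=n$ is always allowed.** "Whp" means with probability tending to 1 as $n\to\infty$.

The following statement combines Theorems 1.1 and 1.2 of [6].

**Theorem 1 (McDiarmid and Scott).**

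**(a)** If the graphs in $\mathcal A$ are connected, then the vector $(\tilde d(v))_{v\in[n]}$ of $R_n$ is stochastically at most the degree vector of a uniform tree $T_n$ on $[n]$. In particular, $\tilde\Delta(R_n)$ is stochastically at most the maximum degree of $T_n$.

**(b)** If $k\to\infty$, then whp
$$\tilde\Delta(R_n)\le\Big(1+\frac{2\log\log\log k}{\log\log k}\Big)\frac{\log k}{\log\log k}.$$

**(c)** For each $c>0$ and all $n\ge n_0(c)$,
$$\mathbb P\Big(\tilde\Delta(R_n)\ge \frac{cn}{\log n}\Big)\le\exp\Big(-\Big(1-\frac{2\log\log n}{\log n}\Big)cn\Big).$$

**(d)** If $k\to\infty$, then whp $D(R_n)\le5\sqrt{k\log k}$.

**(e)** For each $\varepsilon>0$, we have $\mathbb P(D(R_n)\ge\varepsilon n)\le e^{-\Omega(n)}$, uniformly in $\mathcal A$.

### Previous work

The proof in [6] uses an extension of the Prüfer code, essentially due to Kajimoto [5]. McDiarmid and Scott conjectured that, for $k=n$, the factor $\sqrt{\log n}$ in (d) can be replaced by any function tending to infinity.

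Panagiotou, Stufler and Weller [7] obtained diameter bounds of order $\sqrt n$ for subcritical classes. Stufler [11] related the conjecture to simply generated trees. Addario-Berry and Donderwinkel [1] then proved it for block-stable classes, with sub-Gaussian tails. They deduce it from much more general height bounds for random trees with given degrees, which rest on a substantial analysis of the Foata–Fuchs bijection.

### What is new

Sections 2 and 3 give a complete proof of Theorem 1. We start, as [6] does, by fixing each block except for its point of attachment. After that we use one operation: fix a point of attachment and merge two parts. This simplifies the proof in three ways.

- A four-line induction replaces the exploded graph, the extended Prüfer code and the verification that the code is a bijection.
- The probability of any given chain of blocks is an explicit product, and Maclaurin's inequality sums these products. This replaces three steps in [6]: an analysis of the end of the Prüfer algorithm for one special pair of labels, a relabelling argument conditioned on the degree sequence for the other pairs, and a two-stage optimisation lemma.
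- We consider only distances to a root. One very deep block forces many deep blocks, and this observation is enough to retain the constant in (d).

Section 4, which is not needed for Theorem 1, proves the following sharper bound.

**Theorem 2.** For every integer $t\ge1$,
$$\mathbb P\big(D(R_n)>12t\big)\le\frac{3k}{t^2}\,e^{-t(t-1)/(2k)}.$$

Thus whp $D(R_n)\le\omega\sqrt k$ for any $\omega\to\infty$. The order $\sqrt n$ for block-stable classes is due to [1]. The contribution here is a short self-contained proof of an explicit bound in terms of the number of blocks, valid for all weakly block-stable classes, connected or not.

## 2. Attachments

Let $V=Q_0\cup Q_1\cup\dots\cup Q_m$ be a partition of a finite set into non-empty parts. Given $a=(a_1,\dots,a_m)\in V^m$, draw an arrow $i\to j$ whenever $a_i\in Q_j$. Call $a$ an *attachment* if the arrows contain no directed cycle, where a loop counts as a cycle. The arrows then form a tree on $\{0,\dots,m\}$, directed towards the root $0$. The *depth* of $i$ is its distance from $0$ in this tree.

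**Merging.** Fix the value of $a_i$, say in $Q_j$ with $j\ne i$. The ways to complete $a$ to an attachment are exactly the attachments of the partition in which $Q_i$ has been absorbed into $Q_j$. Indeed, contracting the only arrow out of $i$ neither creates nor destroys a directed cycle.

The next lemma is a form of the classical Cayley–Hurwitz expansion; see [9]. It is also known as a lemma on random mappings, due to Burtin [2] and Ross [10], and the induction is standard in that setting.

**Lemma 3.** Give each $v\in V$ a weight $x_v>0$, and write $x(S)=\sum_{v\in S}x_v$. Then
$$\sum_{\text{attachments }a}x_{a_1}\cdots x_{a_m}=x(Q_0)\,x(V)^{m-1}.$$
In particular, there are $|Q_0|\,|V|^{m-1}$ attachments.

*Proof.* For $m=0$ both sides equal 1. For $m\ge1$, put $q=x(Q_0)$, $w=x(Q_m)$ and $z=x(V)$. Fix $a_m\notin Q_m$, merge, and apply induction. The choices $a_m\in Q_0$ contribute $q\cdot(q+w)z^{m-2}$, and the other choices contribute $(z-q-w)\cdot qz^{m-2}$. The total is $qz^{m-1}$. ∎

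Now consider a component of a graph $G$, with vertex set $V$, where $|V|\ge2$. Root its block tree at $r=\min V$. The parent of a block is one of its vertices, which we call its *anchor*. Its other vertices form its *body*.

Number the bodies $Q_1,\dots,Q_m$ in order of their least elements. Together with $Q_0=\{r\}$ they partition $V$, and the vector of anchors is an attachment. Let $S_i\subseteq Q_i$ be the set of neighbours in $Q_i$ of the $i$th anchor.

The *kit* of $G$ consists of the vertex sets of its components and, for each component with at least two vertices, the list of pairs $(G[Q_i],S_i)$. So it records everything except the anchors. This is the decomposition used in [5, 6].

**Lemma 4.** Conditional on the kit of $R_n$, the anchor vector of each component with at least two vertices is a uniformly random attachment.

*Proof.* A graph is determined by its kit and its anchors. Conversely, take the kit of some $G\in\mathcal A_n$ and choose any attachment $a$ in each such component. Start from $r$ and take the indices $i\ge1$ in order of increasing depth. At each step, add $G[Q_i]$ and join $a_i$ to all of $S_i$.

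Each step glues a copy of the $i$th block to the graph built so far, at the single vertex $a_i$. These copies are therefore the blocks of the resulting component, with bodies $Q_i$ and anchors $a_i$. The resulting graph $H$ has the given kit and satisfies $H\sim G$, so $H\in\mathcal A_n$. Thus each choice of attachments comes from exactly one graph in $\mathcal A_n$ with this kit. ∎

## 3. Proof of Theorem 1

Condition on the kit. An isolated vertex has $\tilde d=1$ and a block tree of diameter 1, so isolated vertices play no part in the bounds below. Consider any other component, with vertex set $V$ of size $N$ and with $m$ blocks. Then $m\le N-1$, and the values of $m$ over all components sum to at most $k$. By Lemmas 3 and 4, the anchor vector is uniform over $N^{m-1}$ attachments.

### Degrees

Every vertex except $r$ lies in exactly one body, so
$$\tilde d(v)-1=|\{i:a_i=v\}|-\mathbf 1_{v=r}.$$
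Lemma 3 therefore gives
$$\mathbb E\prod_{v\in V}x_v^{\tilde d(v)-1}=\Big(\frac{x(V)}N\Big)^{m-1}.$$
In other words, the numbers $\tilde d(v)-1$ are jointly distributed as the box counts when $m-1$ balls are thrown independently and uniformly into $N$ boxes.

For a connected graph on $[n]$ there are at most $n-2$ balls. For the class of trees, where $\tilde d$ is the ordinary degree, there are exactly $n-2$. Throwing the extra balls gives a coupling that proves **(a)**.

For an integer $j\ge1$, the probability that some box receives at least $j$ balls is at most $N\binom{m-1}{j}N^{-j}\le m/j!$. Summing over components gives
$$\mathbb P\big(\tilde\Delta(R_n)>j\big)\le k/j!.\tag{1}$$

We now use $\log j!=j\log j+O(j)$. For **(b)**, put $L=\log k$, $\ell=\log L$ and $j=\lfloor(1+2(\log\ell)/\ell)L/\ell\rfloor$. Then
$$\log j!=\Big(1+\frac{2\log\ell}{\ell}\Big)\frac L\ell\big(\ell-\log\ell+O(1)\big)=L+\frac L\ell\big(\log\ell+O(1)\big),$$
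so $k/j!\to0$. For **(c)**, take $k=n$ and $j=\lceil cn/\log n\rceil-1$ in (1), and note that
$$\log\frac{j!}{n}=cn\Big(1-\frac{\log\log n+O_c(1)}{\log n}\Big).$$

### Paths

Put $p_i=|Q_i|/N$, and let $t\ge1$ be an integer. An index $i$ has depth greater than $t$ exactly when there is a chain $i=i_0\to i_1\to\dots\to i_t$ of distinct non-zero indices.

For a given chain there are $|Q_{i_1}|\cdots|Q_{i_t}|$ choices of $a_{i_0},\dots,a_{i_{t-1}}$. Merging $t$ times, which leaves $Q_0$ unchanged, shows that each choice has $N^{m-t-1}$ completions. So the chain has probability exactly $p_{i_1}\cdots p_{i_t}$. Writing $e_t$ for the $t$th elementary symmetric polynomial, we obtain
$$\mathbb P(\operatorname{depth}(i)>t)\le t!\,e_t(p_1,\dots,p_m)\le t!\binom mt m^{-t}\le e^{-t(t-1)/(2m)}\le e^{-t(t-1)/(2k)}.\tag{2}$$

The second inequality is Maclaurin's: among non-negative variables with a given sum, $e_t$ is largest when all are equal. To see this, let $\mu$ be the mean and replace a pair $p_u<\mu<p_v$ by $\mu$ and $p_u+p_v-\mu$. This keeps their sum and raises their product, so it does not lower $e_t$. At most $m$ such steps make all the variables equal. The resulting estimate is the birthday bound, whose role for weighted random trees is familiar from [3, 6].

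In the block tree, a block of depth $d$ is at distance $2d-1$ from $r$, and the vertices of its body are at distance $2d$. Hence
$$\text{the diameter of the block tree is at most }4\max_i\operatorname{depth}(i).\tag{3}$$

Let $s\ge1$ be an integer. If $D(R_n)>4(t+s)$, then by (3) there are blocks at each of the depths $t+1,\dots,t+s$. By (2), the expected number of blocks of depth greater than $t$, over all components, is at most $ke^{-t(t-1)/(2k)}$. Markov's inequality gives
$$\mathbb P\big(D(R_n)>4(t+s)\big)\le\frac ks\,e^{-t(t-1)/(2k)}.\tag{4}$$

For **(d)**, take $t=\lceil\sqrt{k\log k}\,\rceil+1$ and $s=\lceil t/5\rceil$. Then $4(t+s)\le5\sqrt{k\log k}$ for large $k$, and the right side of (4) is at most $\sqrt k/s\to0$.

For **(e)**, take $k=n$, $s=1$ and $t=\lfloor\varepsilon n/5\rfloor$. Then $4(t+s)<\varepsilon n$ for large $n$, and the right side of (4) is $\exp(-\varepsilon^2n/50+O_\varepsilon(\log n))$.

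This completes the proof of Theorem 1. ∎

## 4. Removing the logarithm

The first moment in (4) counts all deep blocks. To improve it, we count only those that also have distant descendants. In the tree of an attachment, the *height* of $i$ is the greatest length of a directed path ending at $i$. Let $Z_h$ be the number of non-zero indices of height at least $h$.

The next lemma is an analogue of Kolmogorov's estimate for critical branching processes (see [4]). Its coupling is in the spirit of Pitman's edge-deletion construction of random forests [8].

**Lemma 5.** Let $K\ge1$ and $h\ge0$ be integers. For a uniform attachment of any partition with $|Q_0|=1$ and $m\le K$,
$$\mathbb E Z_h\le1+\frac{2K}{h+2}.$$

*Proof.* Keep the notation $N=|V|$ and $p_i=|Q_i|/N$. Fix $i\in[m]$ and put $M=N-|Q_i|$. We claim that the following steps generate a uniform attachment.

1. Delete the part $Q_i$ and take a uniform attachment $a'$ of the remaining partition.
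2. Select each $j\in[m]\setminus\{i\}$ independently with probability $p_i$. Move each selected anchor to an independent uniform vertex of $Q_i$.
3. Every index now leads to $0$ or to $i$. Let $W$ be the union of the parts whose index leads to $0$, including $Q_0$. Choose $a_i$ uniformly from $W$.

To check the claim, fix an attachment $a$ in which $i$ has $d$ children. It determines $W$, as the union of the parts outside the subtree of $i$. To produce $a$, we must select exactly those $d$ children, and $a'$ must agree with $a$ in its other coordinates.

Merging along those other coordinates leaves the root part $W$ and $d$ further parts. By Lemma 3 there are $|W|M^{d-1}$ suitable $a'$, out of $M^{m-2}$ in all. So $a$ is produced with probability
$$\frac{|W|M^{d-1}}{M^{m-2}}\cdot\frac1{N^d}\Big(\frac MN\Big)^{m-1-d}\cdot\frac1{|W|}=\frac1{N^{m-1}},$$
as claimed.

We now induct on $h$, with $K$ fixed, for all partitions at once. The case $h=0$ holds because $Z_0=m$. Assume the bound for $h$, and put $y=2K/(h+2)$.

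If $i$ has height at least $h+1$ in $a$, then some selected index has height at least $h$ in $a'$. By Jensen's inequality and the induction hypothesis,
$$\mathbb P(\operatorname{height}(i)\ge h+1)\le\mathbb E\big[1-(1-p_i)^{Z_h(a')}\big]\le1-(1-p_i)^{1+y}.$$

The function $\varphi(p)=1-(1-p)^{1+y}$ is increasing and concave on $[0,1]$, and $\varphi(0)=0$. Pad $p_1,\dots,p_m$ with zeros to length $K+1$ and sum over $i$. This gives
$$\mathbb EZ_{h+1}\le(K+1)\,\varphi\Big(\frac1{K+1}\Big)=1+K\Big(1-\Big(1+\frac1K\Big)^{-y}\Big)\le1+K\big(1-e^{-2/(h+2)}\big)\le1+\frac{2K}{h+3}.$$
The last step uses $e^{-2u}\ge(1-u)/(1+u)$, with $u=1/(h+2)$. ∎

*Proof of Theorem 2.* Condition on the kit and consider a component with at least two vertices and with $m$ blocks. Call a block *central* if it has height at least $t$ and depth greater than $t+1$.

Fix $i\in[m]$. Condition on the set $U$ consisting of $i$ and its descendants, and on the anchors $a_j$ for $j\in U\setminus\{i\}$. This determines the height of $i$. It remains to choose any attachment of the partition $(Q_j)_{j\notin U}$, and any vertex of those parts as $a_i$. These two choices are therefore uniform and independent.

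By (2), applied to this smaller partition, the parent of $i$ has depth greater than $t$ with conditional probability at most $\theta=e^{-t(t-1)/(2k)}$. Hence
$$\mathbb P(i\text{ is central})\le\theta\,\mathbb P(\operatorname{height}(i)\ge t).$$

If $m<t$, no block of the component is central. Otherwise, Lemma 5 with $K=m$ bounds the expected number of its central blocks by
$$\Big(1+\frac{2m}{t+2}\Big)\theta\le\frac{3m\theta}t.$$
Summing over components, the expected number of central blocks of $R_n$ is at most $3k\theta/t$.

If $D(R_n)>12t$, then by (3) some block has depth $3t+1$. Its $t$ ancestors at depths $t+2,\dots,2t+1$ are all central. Markov's inequality gives $\mathbb P(D(R_n)>12t)\le3k\theta/t^2$. ∎
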